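\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf Point vortices and vortex filaments in power-law fluids.\\
Uniqueness and asymptotic behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study incompressible fluids with stress $(\nu+|Du|^{p-2})Du$ whose initial vorticity is a measure, so that the energy may be infinite even locally. For $\nu>0$ and $p>(N+2)/2$, a range that contains the Smagorinsky model, we prove global existence, uniqueness and stability with no smallness condition. In dimension $N=2$ the datum is any finite measure, in the plane or in a bounded Lipschitz domain with no-slip boundary. In dimension $N=3$ it may be a vortex filament of any circulation, with corners and self-intersections. For $1<p<2$ and $\nu\ge0$ we construct a self-similar planar vortex for every circulation, and prove that it attracts all regular flows with initial vorticity in $L^1\cap L^2$ and that circulation. These are non-Newtonian counterparts of the theorems of Gallagher--Gallay and Gallay--Wayne.
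\end{abstract}

\section{Introduction. The problem}

A power-law fluid is described by the dissipation potential
$$
\mathcal J(u)=\int_\Omega\Big(\frac\nu2|Du|^2+\frac1p|Du|^p\Big)\,dx,\qquad
Du=\tfrac12(\nabla u+\nabla u^T),
$$
where $u$ is the velocity, $\Omega\subset\re^N$, $1<p<\infty$ and $\nu\ge0$. The associated stress is
$$
S(A)=\nu A+S_0(A),\qquad S_0(A)=|A|^{p-2}A,
$$
and the equations of motion are
\begin{equation}\label{eq}
\partial_tu+\dv(u\otimes u)+\nabla\pi=\dv S(Du),\qquad \dv u=0,
\end{equation}
with $u=0$ on $\partial\Omega$. The fluid is shear-thickening if $p>2$ and shear-thinning if $p<2$. For $p=2$ we recover the Navier--Stokes equations.

We prescribe the initial vorticity, $\curl u_0=\mu$, in one of three settings.

\begin{itemize}
\item[(a)] $\Omega=\re^2$, and $\mu$ is a finite signed measure.
\item[(b)] $\Omega\subset\re^2$ is a bounded Lipschitz domain, and $\mu$ is a finite signed measure in $\Omega$.
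\item[(c)] $\Omega=\re^3$, and $\mu$ is a finite divergence-free vector measure such that $\sup_{x,r}r^{-1}|\mu|(B_r(x))<\infty$.
\end{itemize}
In (a) and (c), $u_0$ is given by the Biot--Savart law. In (b), $u_0=\curl\psi$, where $\psi$ is the Green potential of $\mu$. We write $\|\mu\|$ for the total variation, to which the above supremum is added in case (c). The initial condition is
\begin{equation}\label{ic}
u(t)\to u_0\quad\mbox{in the sense of distributions as } t\to0 .
\end{equation}

The model data are point vortices in (a) and (b), and vortex filaments in (c). A filament is a multiple of the tangent measure of a closed curve, and we only ask that the length of the curve in any ball of radius $r$ be $O(r)$. For these data $u_0\notin L^2_{loc}$. We address two questions: whether such data determine a unique flow, and what a planar flow with nonzero circulation looks like for large times.

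\subsection{Motivation and related work}

For the Navier--Stokes equations in the plane both questions are settled. Existence for finite measures, and uniqueness when the atomic part is small, are found in Giga, Miyakawa and Osada \cite{GMO}. Gallay and Wayne \cite{GW} proved that every flow with integrable vorticity converges to the Lamb--Oseen vortex. Gallagher and Gallay \cite{GG} then obtained uniqueness for all finite measures. In the half-plane with no-slip condition, small atoms were treated by Abe \cite{Abe}, a large point vortex in \cite{DG,WYZ}, and general measures in the recent preprint \cite{HP}.

In three dimensions the Morrey condition in (c) is due to Giga and Miyakawa \cite{GiMi}, who solved the Newtonian problem for small data. For large circulation, Gallay and \v Sver\'ak \cite{GS} proved uniqueness of axisymmetric rings. Bedrossian, Germain and Harrop-Griffiths \cite{BGH} treated smooth simple closed curves for a short time, in a class of solutions close to the Oseen core.

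System \eqref{eq} with $p>2$ was proposed by Ladyzhenskaya \cite{La} in order to have a globally well-posed model, and $p=3$ is the turbulence model of Smagorinsky \cite{Sm}. For data of finite energy, uniqueness holds if $\nu>0$ and $p\ge(N+2)/2$, see \cite{La,Li,MNRR}. Weak solutions exist for $p>2N/(N+2)$, see \cite{DRW}. Similarity reductions have been studied in the applied literature, for instance in \cite{BBH}.

To our knowledge, neither of our two questions had been answered for any $p\ne2$. The Newtonian proofs use the Duhamel formula and, in the plane, the maximum principle and the $L^1$ bound for the vorticity. None of these is available for \eqref{eq}. Data outside the energy class are poorly understood even for the parabolic $p$-Laplace system, see the discussion in \cite{BBS}.

\subsection{Main results and outline of the paper}

By a solution we mean a weak solution that lies in the energy class for positive times, see Subsection \ref{ss.sol}. A point vortex must dissipate an infinite amount of energy near $t=0$, so we call a solution \emph{admissible} if
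\begin{equation}\label{adm}
\int_0^1t^\gamma\int_\Omega S(Du):Du\,dx\,dt<\infty\qquad\mbox{for every }\gamma>0 .
\end{equation}
We say that $\mu_n\to\mu$ \emph{tightly} if $\mu_n\to\mu$ weakly-$*$, $\sup_n\|\mu_n\|<\infty$, and the family $|\mu_n|$ is tight in $\Omega$.

\begin{theorem}\label{thm.wp}
Let $\nu>0$ and $p>(N+2)/2$, and let $\Omega$ and $\mu$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}. Then Problem \eqref{eq}--\eqref{ic} has exactly one admissible solution on $(0,\infty)$. If $\|\mu\|\le M$, it satisfies
\begin{equation}\label{log}
\int_t^1\!\!\int_\Omega S(Du):Du\,dx\,ds\le C\log(2/t),\qquad 0<t<1,
\end{equation}
with $C=C(p,\nu,\Omega,M)$. If $\mu_n\to\mu$ tightly, the corresponding solutions satisfy $u_n(t)\to u(t)$ in $L^2_{loc}(\overline\Omega)$ for every $t>0$, and $\nabla u_n\to\nabla u$ in $(L^2\cap L^p)(\Omega\times(a,b))$ for $0<a<b<\infty$.
\end{theorem}

In particular, the Smagorinsky flows issuing from mollifications of a filament converge to a limit that does not depend on the mollifier.

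The theory is governed by one length scale,
\begin{equation}\label{beta}
L=L(t)=t^\beta,\qquad \beta=\frac1{2(p-1)},
\end{equation}
which is the radius of a vortex core spread by the stress $S_0$. The ratio of inertia to that stress in the core is of order $t^{1-2\beta}$. It is small as $t\to0$ if $p>2$, and as $t\to\infty$ if $p<2$. For this reason the method of Theorem \ref{thm.wp} also gives the large-time behaviour of shear-thinning fluids. We first describe the limit.

\begin{theorem}\label{thm.ss}
Let $N=2$, $1<p<2$ and $\Gamma>0$. System \eqref{eq} with $\nu=0$ has a circular solution $U_\Gamma$ in $\re^2$ with initial vorticity $\Gamma\delta_0$, of the self-similar form
$$
\curl U_\Gamma(x,t)=t^{-2\beta}F(|x|\,t^{-\beta}).
$$
The profile $F$ is continuous, positive and decreasing, and
\begin{equation}\label{tail}
\lim_{r\to\infty}r^{2p}F(r)=2^{2-p/2}(p-1)(2-p)(\Gamma/\pi)^{p-1}.
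\end{equation}
\end{theorem}

We put $U_{-\Gamma}=-U_\Gamma$ and $U_0=0$. In the next statement, a \emph{regular} solution is one that satisfies the natural enstrophy inequality, see Subsection \ref{ss.reg}. For $\nu>0$ this inequality is automatic.

\begin{theorem}\label{thm.ab}
Let $1<p<2$, $\nu\ge0$, $\omega_0\in (L^1\cap L^2)(\re^2)$ and $\Gamma=\int\omega_0\,dx$. There exists a regular solution of \eqref{eq} with initial vorticity $\omega_0$, and every such solution satisfies
\begin{equation}\label{lim1}
\lim_{t\to\infty}t^{\beta}\|\curl u(t)-\curl U_\Gamma(t)\|_2=0 .
\end{equation}
Moreover, for $2<q<\infty$,
\begin{equation}\label{lim2}
\lim_{t\to\infty}t^{\beta(1-2/q)}\|u(t)-U_\Gamma(t)\|_q=0 .
\end{equation}
\end{theorem}

No assumption is made on the size, sign or symmetry of $\omega_0$. The time factors are those that make the norms of $U_\Gamma$ constant.

Section \ref{sec.basic} splits the velocity as $u=V+v$, where $V(t)$ is the datum smoothed at scale $L(t)$ and $v$ has finite energy. The energy inequality alone bounds $v$ with a logarithmic loss, as happens for Newtonian flows in \cite{GM}. We remove that loss in Section \ref{sec.apr} by testing the time-integrated equation with the final value of $v$. The absorption used there is related to Widman's hole-filling argument \cite{Wi}.

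Theorems \ref{thm.wp}, \ref{thm.ss} and \ref{thm.ab} are proved in Sections \ref{sec.wp}, \ref{sec.ss} and \ref{sec.ab}. Uniqueness and attraction both follow from the dissipation of a scale-invariant distance between two solutions. This technique is known for scalar diffusion equations, with the $L^1$ distance: see \cite{VBook}, and \cite[Sections 5, 6 and 8]{V20} for the fractional $p$-Laplacian. Here the distance is the $L^2$ norm, and Section \ref{sec.apr} takes the place of the comparison arguments of the scalar theory.

\medskip

\noindent{\sc Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $q'$ for the conjugate exponent and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Matrices carry the Frobenius norm. In the plane, $x^\perp=(-x_2,x_1)$, and $\curl\psi=(\partial_2\psi,-\partial_1\psi)$ for a scalar $\psi$. For a kernel $k$ we put $k_\ell(x)=\ell^{-N}k(x/\ell)$. Constants $c,C>0$ may depend on $p,\nu,\Omega$, the Lebesgue exponents involved, and a bound $M$ for $\|\mu\|$.

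\section{Basic theory}\label{sec.basic}

We work in two ranges. The \emph{thickening range} is that of Theorem \ref{thm.wp}. The \emph{thinning range} is $\Omega=\re^2$, $1<p<2$, $\nu\ge0$.

Let $\cV$ be the space of divergence-free fields in $C_c^\infty(\Omega)$. Let $H$ be its closure in $L^2$, and $X$ its closure for the norm $\|\varphi\|_2+\|\nabla\varphi\|_2+\|\nabla\varphi\|_p$. In the whole space these are the sets of all divergence-free fields of finite norm. We use without comment Korn's inequality $\|\nabla\varphi\|_r\le C\|D\varphi\|_r$ for $\varphi\in X$ and $r=2,p$. We also recall that
\begin{equation}\label{mon}
\cM(A,B):=(S_0(A)-S_0(B)):(A-B)\ge c\,(|A|+|B|)^{p-2}|A-B|^2 .
\end{equation}
For $p\ge2$ this gives $\cM(A,B)\ge c|A-B|^p$. For $p<2$, H\"older's inequality gives
\begin{equation}\label{mon2}
\int|A-B|^p\le C\Big(\int\cM(A,B)\Big)^{p/2}\Big(\int|A|^p+|B|^p\Big)^{1-p/2}.
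\end{equation}

\subsection{The reference field}

\begin{lemma}\label{lem.V}
In cases {\rm(a)}, {\rm(b)}, {\rm(c)} there are smooth divergence-free fields $V(t)$, $t>0$, linear in $\mu$ and compactly supported in $\Omega$ in case {\rm(b)}, such that $V(t)\to u_0$ in distributions as $t\to0$ and $\partial_tV=\curl G\in X$. They satisfy
\begin{equation}\label{V}
\begin{aligned}
\|V(t)\|_q&\le CL^{2/q-1}, && 2<q\le\infty,\\
\|\nabla V(t)\|_q&\le CL^{2/q-2}, && 1<q\le\infty,\\
\|G(t)\|_{p'}&\le Ct^{-1/p'} .
\end{aligned}
\end{equation}
If $\mu_n\to\mu$ tightly, then $V_n(t)$, $\nabla V_n(t)$, $G_n(t)$ converge to $V(t)$, $\nabla V(t)$, $G(t)$ in these norms, for $q<\infty$ and every $t>0$.
\end{lemma}

Note that \eqref{beta} and \eqref{V} give $\|\nabla V(t)\|_p^p\le C/t$.

\begin{proof}
(i) \emph{The whole space.} Fix a radial mollifier $\rho$ supported in $B_1$ and put $V=\rho_L*u_0$. Let $\Phi$ be the fundamental solution of $-\Delta$. Since $\rho_\ell*\Phi=\Phi$ outside $B_\ell$, we have $\partial_\ell(\rho_\ell*\Phi)=\ell\,\eta_\ell$ for some $\eta\in C_c^\infty$. Hence $G=\beta t^{-1}L^2\,\eta_L*\mu$.

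If $k$ is bounded with compact support, then $\|k_\ell*|\mu|\|_1\le C$ and $\|k_\ell*|\mu|\|_\infty\le C\ell^{-2}$, both for $N=2$ and for $N=3$. Thus
\begin{equation}\label{conv}
\|k_\ell*|\mu|\|_q\le C\ell^{2/q-2}.
\end{equation}
This bounds $G$, because $L^{2/p'}=t^{1/p}$. For $j=0,1$, with $k$ the indicator function of $B_1$,
$$
|\nabla^jV(x)|\le C\int\frac{d|\mu|(y)}{(L+|x-y|)^{N-1+j}}
\le C\sum_{\ell=L,2L,4L,\dots}\ell^{1-j}\,(k_\ell*|\mu|)(x).
$$
We sum \eqref{conv} over $\ell$ to obtain \eqref{V}. Finally, translation of each of the kernels is a bounded continuous map from $\re^N$ to the relevant $L^q$, which gives the convergence statement.

(ii) \emph{Bounded domains.} Extend $\psi$ by zero. By the formula for the Green function in terms of harmonic measure, $\psi=\Phi*\hat\mu$ a.e.\ in $\re^2$, where $\hat\mu$ is $\mu$ minus its balayage onto $\partial\Omega$. In particular $|\hat\mu|(\re^2)\le2M$. The third differences of the logarithm are integrable, and $\|\Delta_h^3\Phi\|_{L^1(\re^2)}=C|h|^2$ by scaling. Hence $\|\Delta_h^3\psi\|_{L^1(\re^2)}\le C|h|^2$.

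Let $d$ be the distance to $\re^2\setminus\Omega$. For small $L$, the strip $\{0<d<3L\}$ is covered by a fixed number of Lipschitz charts. In each chart there is a vector $h$ with $|h|\le CL$ such that $x+h$, $x+2h$ and $x+3h$ lie outside $\overline\Omega$ for all $x$ in that part of the strip. There $|\psi|=|\Delta_h^3\psi|$, so
$$
\int_{\{d<3L\}}|\psi|\,dx\le CL^2 .
$$
For the other values of $L$ this follows from $\|\psi\|_1\le C$.

Take a smooth $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
$$
b=\chi(d/L)\,\psi,\qquad V=\curl\big(\rho_L*(\psi-b)\big).
$$
This field is supported in $\{d\ge L\}$. The contribution of $\psi$ is covered by (i), applied to $\hat\mu$. That of $b$ obeys the same bounds by Young's inequality, since $\|b\|_1+\|L\partial_Lb\|_1\le CL^2$. Tight convergence implies $\psi_n\to\psi$ in $L^1$, and the last statement follows.
\end{proof}

\subsection{Solutions and energy estimates}\label{ss.sol}

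A \emph{solution} on an interval $I\subset(0,\infty)$ is a field $u=V+v$ such that $v\in C(I;H)$, $v(t)\in X$ for a.e.\ $t$, $\nabla v\in L^2_{loc}(I;L^2)\cap L^p_{loc}(I;L^p)$, and
\begin{equation}\label{weak}
\langle v(t)-v(s),\varphi\rangle=\int_s^t\!\!\int_\Omega\Big[(u\otimes u-S(Du)):D\varphi-G\cdot\curl\varphi\Big]
\end{equation}
for $s,t\in I$ and $\varphi\in\cV$. This is the usual weak form of \eqref{eq}, and $V$ serves only to fix the behaviour at spatial infinity. We write
$$
e(t)=\|v(t)\|_2^2,\qquad \cD(t)=\|Dv(t)\|_p^p+\nu\|Dv(t)\|_2^2 .
$$

\noindent$\bullet$ In the thickening range we use the Gagliardo--Nirenberg inequality
$$
\|v\|_{2p'}\le C\|v\|_2^{1-\theta}\|\nabla v\|_p^\theta,\qquad\theta=\frac N{(N+2)p-2N}.
$$
We have $2\theta p'<p$ because $p>(3N+2)/(N+2)$. Young's inequality and \eqref{V} then give, for some $m=m(N,p)>0$,
\begin{equation}\label{uu}
\|u\otimes u\|_{p'}^{p'}\le\cD+Ce^m+Ct^{-1/(p-1)^2}.
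\end{equation}
In the thinning range we have instead $\|u\otimes u\|_2^2\le C(L^{-2}+e\|\nabla v\|_2^2)$. In both cases \eqref{weak} extends to $\varphi\in X$. After the standard regularization in time, $v$, or the difference of two such fields, may be used as a test function.

\medskip

\noindent$\bullet$ In this way we get the energy identity
\begin{equation}\label{enid}
\frac12e'+\int S(Du):Dv=-\int(u\cdot\nabla V)\cdot v-\int G\cdot\curl v .
\end{equation}
The first term on the right is bounded in absolute value by
$$
\|\nabla V\|_\infty\,e+\|V\|_\infty\|\nabla V\|_2\,e^{1/2}\le CL^{-2}(e+1),
$$
and the second by $Ct^{-1/p'}\cD^{1/p}$. By Young's inequality there are $c_1=c_1(p)>0$ and $C_1\ge1$ such that
\begin{align}
e'+c_1\cD&\le C_1t^{-2\beta}(e+1)+C_1/t,\label{en}\\
-e'&\le C_1\cD+C_1t^{-2\beta}(e+1)+C_1/t.\label{enback}
\end{align}

\subsection{Existence from a positive time}

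The next result is the classical one of \cite{La,Li}. We recall the argument to show that $V$ causes no difficulty.

\begin{proposition}\label{prop.ex}
In either range, let $\nu>0$, $\tau>0$ and $v_\tau\in H$. There is a solution on $[\tau,\infty)$ with $v(\tau)=v_\tau$.
\end{proposition}

\begin{proof}
Take Galerkin approximations $u_n=V+v_n$ with basis in $\cV$. They satisfy \eqref{enid} and \eqref{en}, so $\sup e_n+\int\cD_n$ is bounded on every interval $[\tau,T]$. The products of $v_n$ with the basis elements are equicontinuous in time. Along a subsequence, therefore, $v_n(t)\rightharpoonup v(t)$ in $H$ for every $t$, $v_n\to v$ in $L^2_{loc}$ in space-time, and $S(Du_n)\rightharpoonup\Sigma$ in $L^2+L^{p'}$.

The limit satisfies \eqref{weak} with $\Sigma$ in place of $S(Du)$. Hence it is continuous in $H$ and satisfies the corresponding identity \eqref{enid}. The time integrals of the right-hand sides of \eqref{enid} converge, because $\nabla V$ vanishes at infinity. By lower semicontinuity of $e(T)$,
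$$
\limsup_n\iint S(Du_n):Dv_n\le\iint\Sigma:Dv .
$$
Thus $\iint\cM(Du_n,Du)\to0$. By \eqref{mon} or \eqref{mon2}, $Du_n\to Du$ in $L^p$, and so $\Sigma=S(Du)$.
\end{proof}

\section{A scale-invariant a priori estimate}\label{sec.apr}

The term $1/t$ in \eqref{en} is integrable neither at zero nor at infinity. We show that $e$ is nevertheless bounded. We also bound $v(t)$ in the dual of the norm
$$
[\varphi]_t=t^{1/p}\|D\varphi\|_p+(\nu t)^{1/2}\|D\varphi\|_2 .
$$

\begin{proposition}\label{prop.key}
There is $\gamma_0=\gamma_0(p)\in(0,1)$ with the following property. Let $0<\gamma\le\gamma_0$, $0\le\tau<T$ and $K>0$. Let $u$ be a solution on $(\tau,T]$ with $\int_\tau^Tt^\gamma\cD\,dt<\infty$. Assume that, a.e.\ in $(\tau,T)$,
\begin{equation}\label{H1}
C_1t^{1-2\beta}\le\gamma,\qquad \|u\otimes u\|_{p'}\le\cD^{1/p'}+Kt^{-1/p'},
\end{equation}
and that, for all $\varphi\in\cV$,
\begin{equation}\label{H2}
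\limsup_{s\downarrow\tau}s^\gamma e(s)\le K\tau^\gamma,\qquad
\limsup_{s\downarrow\tau}|\langle v(s),\varphi\rangle|\le K[\varphi]_\tau .
\end{equation}
Then for $\tau<t\le T$ and $\varphi\in X$,
\begin{equation}\label{key}
e(t)\le C_0,\qquad\int_\tau^t\Big(\frac st\Big)^\gamma\cD(s)\,ds\le C_0,\qquad
|\langle v(t),\varphi\rangle|\le C_0[\varphi]_t .
\end{equation}
The constant $C_0$ depends on $K$ and $\gamma$, but not on $\tau$, $T$ or $u$.
\end{proposition}

\begin{proof}
We require from the start that $\gamma_0\le(r'-1)/2$ for $r=2$ and $r=p$. Put $J(t)=\int_\tau^ts^\gamma\cD\,ds$.

(i) \emph{The dual estimate.} By \eqref{H1}, $s^{-\beta}\le s^{-1/2}$ on $(\tau,T)$. Hence \eqref{V} gives
$$
\|S_0(Du)\|_{p'}\le2^p\cD^{1/p'}+Cs^{-1/p'},\qquad
\nu^{1/2}\|Du\|_2\le\cD^{1/2}+Cs^{-1/2}.
$$
Let $s\downarrow\tau$ in \eqref{weak} and use \eqref{H1}, \eqref{H2}. With $B=2^p+1$ we find
\begin{equation}\label{dual}
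\begin{aligned}
|\langle v(t),\varphi\rangle|\le{}&\|D\varphi\|_p\Big(Ct^{1/p}+B\int_\tau^t\cD^{1/p'}ds\Big)\\
&+\nu^{1/2}\|D\varphi\|_2\Big(Ct^{1/2}+B\int_\tau^t\cD^{1/2}ds\Big).
\end{aligned}
\end{equation}
The integrals are finite. Indeed, $\gamma(r-1)\le1/2$, so that
\begin{equation}\label{hold}
\int_\tau^t\cD^{1/r'}ds\le J(t)^{1/r'}\Big(\int_0^ts^{-\gamma(r-1)}ds\Big)^{1/r}
\le 2\,\big(t^{-\gamma}J(t)\big)^{1/r'}t^{1/r}.
\end{equation}
By density, \eqref{dual} holds for $\varphi\in X$. The choice $\varphi=v(t)$ gives, for a.e.\ $t$,
\begin{equation}\label{self}
e(t)\le\sum_{r\in\{2,p\}}\cD(t)^{1/r}\Big(Ct^{1/r}+B\int_\tau^t\cD^{1/r'}ds\Big).
\end{equation}

(ii) \emph{Integration with a weight.} Hardy's inequality states that, for $f\ge0$ and $\gamma<q-1$,
$$
\int_0^ts^\gamma\Big(\frac1s\int_0^sf\Big)^qds\le\Big(\frac q{q-1-\gamma}\Big)^q\int_0^ts^\gamma f^q\,ds .
$$
We use it with $q=r'$ and $f=\cD^{1/r'}$, extended by zero for $s<\tau$. Then $q/(q-1-\gamma)\le2r$. Multiply \eqref{self} by $t^{\gamma-1}$, integrate, and apply the inequalities of H\"older, Hardy and Young:
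\begin{equation}\label{hardy}
\int_\tau^ts^{\gamma-1}e\,ds\le\sum_{r\in\{2,p\}}J^{1/r}\big(Ct^{\gamma/r'}+2rB\,J^{1/r'}\big)
\le B_1J(t)+Ct^\gamma .
\end{equation}
Here $B_1=2(p+2)B+1$. The constant $C$ depends on $\gamma$, but $B_1$ does not.

(iii) \emph{Absorption.} By \eqref{en} and \eqref{H1},
$$
(s^\gamma e)'+c_1s^\gamma\cD\le2\gamma s^{\gamma-1}e+Cs^{\gamma-1}.
$$
We integrate and use \eqref{H2} and \eqref{hardy} to get
$$
t^\gamma e(t)+c_1J(t)\le2\gamma B_1J(t)+Ct^\gamma .
$$
Since $J(t)$ is finite, the first two bounds in \eqref{key} follow if $\gamma_0\le c_1/(4B_1)$. The third is then a consequence of \eqref{dual} and \eqref{hold}.
\end{proof}

\section{Existence and uniqueness for measure data}\label{sec.wp}

This section deals with the thickening range, where $2\beta<1$. We fix
\begin{equation}\label{gamma}
0<\gamma<\min\{\gamma_0,\ 1/m,\ p-1-N/2\}.
\end{equation}
Let $u^\tau$ be a solution on $[\tau,\infty)$ with $u^\tau(\tau)=V(\tau)$, given by Proposition \ref{prop.ex}.

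\subsection{Bounds for small times}

\begin{lemma}\label{lem.small}
There are $T_0\in(0,1]$ and $C_0$, depending only on $p,\nu,\Omega,M$, such that every $u^\tau$ with $\tau<T_0$ satisfies \eqref{key} on $(\tau,T_0]$. Every admissible solution of \eqref{eq}--\eqref{ic} satisfies \eqref{key} with $\tau=0$ on some interval $(0,T_1]$.
\end{lemma}

\begin{proof}
By \eqref{uu}, the second condition in \eqref{H1} holds with a fixed $K$ as long as $t\le1$ and $t\,e(t)^m\le1$. Let $C_0$ be the corresponding constant of Proposition \ref{prop.key}. Choose $T_0\le1$ so that $C_1T_0^{1-2\beta}\le\gamma$ and $T_0C_0^m<1$.

For $u^\tau$, condition \eqref{H2} is trivial. Let $T\le T_0$ be maximal such that $te^m\le1$ on $[\tau,T]$. The proposition gives $Te(T)^m\le T_0C_0^m<1$. By continuity, $T=T_0$.

Now let $u$ be admissible. Then $\int_0^1t^\gamma\cD\,dt<\infty$ by \eqref{adm} and \eqref{V}. Since $t^{-2\beta}$ is integrable at zero, \eqref{enback} and Gronwall's lemma give
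$$
e(t)\le Ce(1)+C\int_t^1\big(\cD(s)+1/s\big)\,ds .
$$
By dominated convergence, $t^\gamma e(t)\to0$ as $t\to0$, and so $te(t)^m\to0$. Thus \eqref{H1} holds on some interval $(0,T_1]$. Also $v(t)\to0$ in distributions by \eqref{ic}, so \eqref{H2} holds with $\tau=0$.
\end{proof}

\subsection{Dissipation for differences}

Existence, uniqueness and stability will all come from the next lemma.

\begin{lemma}\label{lem.diff}
Let $\mu_n\to\mu$ tightly and $0\le\tau_n\to0$. Let $u_n=V_n+v_n$ and $\tilde u_n=V+\tilde v_n$ be solutions on $(\tau_n,\infty)$ that satisfy \eqref{key} on $(\tau_n,T_1]$, with $C_0$ and $T_1$ independent of $n$. Put $w_n=v_n-\tilde v_n$ and
$$
E_n=\|w_n\|_2^2,\qquad Q_n=\|Dw_n\|_p^p+\nu\|Dw_n\|_2^2 .
$$
Then $\sup_{[a,b]}E_n+\int_a^bQ_n\,dt\to0$ whenever $0<a<b<\infty$.
\end{lemma}

\begin{proof}
By \eqref{en}, the first two bounds in \eqref{key} extend up to time $b$ with a larger constant. In particular $E_n\le C$ on $(\tau_n,b]$. In this proof $C$ may depend on $b$, $C_0$ and $T_1$, but not on $n$ or on the parameter $\ve$ below. We omit the index $n$ from the solutions.

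(i) \emph{The differential inequality.} Put $Z=V_n-V$ and $\hat u=\tilde u+w=u-Z$. Testing the difference of the equations with $w$ gives
$$
\frac12E'+\int(S(Du)-S(D\tilde u)):(Du-D\tilde u)=-\int w\otimes w:D\tilde u+R^0,
$$
where
$$
R^0=\int(S(Du)-S(D\tilde u)):DZ+\int(u\otimes u-\hat u\otimes\hat u):Dw-\int(G_n-G)\cdot\curl w .
$$
By \eqref{mon}, the integral on the left is at least $cQ-C\|DZ\|_p^p-C\|DZ\|_2^2$. By the Gagliardo--Nirenberg inequality,
$$
\Big|\int w\otimes w:D\tilde u\Big|\le\|D\tilde u\|_p\|w\|_{2p'}^2
\le C\|D\tilde u\|_p\,E^{1-N/(2p)}\|Dw\|_2^{N/p}.
$$
Since $\nu>0$, Young's inequality leads to
\begin{equation}\label{diff}
E'+cQ\le C\|D\tilde u\|_p^\kappa\,E+R,\qquad\kappa=\frac{2p}{2p-N}<p,
\end{equation}
with $R=C(|R^0|+\|DZ\|_p^p+\|DZ\|_2^2)$.

We claim that $R\to0$ in $L^1(\ve,b)$ for each $\ve>0$. On that interval, the norms $\|Z\|_{2p'}$, $\|DZ\|_p$, $\|DZ\|_2$ and $\|G_n-G\|_{p'}$ are uniformly bounded and tend to zero pointwise, by Lemma \ref{lem.V}. Each term of $R$ is at most one of these norms times a function that is bounded in some $L^r(\ve,b)$ with $r>1$, by \eqref{key} and \eqref{uu}. The claim follows.

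The coefficient of $E$ in \eqref{diff} is integrable uniformly down to $\tau_n$. Indeed, $\|DV\|_p^\kappa\le Ct^{-\kappa/p}$, and
$$
\int_{\tau_n}^b\|D\tilde v\|_p^\kappa\,dt\le
\Big(\int_{\tau_n}^bt^\gamma\|D\tilde v\|_p^p\,dt\Big)^{\kappa/p}
\Big(\int_0^bt^{-\gamma\kappa/(p-\kappa)}dt\Big)^{1-\kappa/p}\le C,
$$
because $\gamma<p-1-N/2=(p-\kappa)/\kappa$. Gronwall's lemma now gives
\begin{equation}\label{gron}
\sup_{[s,b]}E+\int_s^bQ\,dt\le CE(s)+C\int_s^bR\,dt,\qquad\tau_n<s<b .
\end{equation}

(ii) \emph{Choice of a good time.} Fix $0<\ve<\min\{a,T_1,1/3\}$. Taking $s=\ve^2$ in \eqref{gron}, we get $\int_{\ve^2}^\ve Q\,dt\le C$ for large $n$. Hence there is $s_n\in(\ve^2,\ve)$ with $w(s_n)\in X$ and
$$
s_nQ(s_n)\le C/|\log\ve| .
$$
We apply the third bound in \eqref{key} to both solutions, with $\varphi=w(s_n)$:
$$
E(s_n)=\langle v(s_n),w(s_n)\rangle-\langle\tilde v(s_n),w(s_n)\rangle
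\le2C_0[w(s_n)]_{s_n}\le C|\log\ve|^{-1/p}.
$$
A second use of \eqref{gron}, now with $s=s_n$, yields
$$
\limsup_{n\to\infty}\Big(\sup_{[a,b]}E+\int_a^bQ\,dt\Big)\le C|\log\ve|^{-1/p}.
$$
We conclude by letting $\ve\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.wp}}

\noindent$\bullet$ \emph{Existence.} Let $0<\tau_n'\le\tau_n\to0$. By Lemma \ref{lem.small}, Lemma \ref{lem.diff} applies to $u^{\tau_n}$ and $u^{\tau_n'}$, with $\mu_n=\mu$. Hence, as $\tau\to0$, the fields $v^\tau$ form a Cauchy family in $C([a,b];H)$, and their gradients form a Cauchy family in $(L^2\cap L^p)(\Omega\times(a,b))$. The limit defines a solution $u$ on $(0,\infty)$ that satisfies \eqref{key} on $(0,T_0]$ with $\tau=0$.

The first and third bounds in \eqref{key} show that $v(t)\rightharpoonup0$ in $H$ as $t\to0$, which gives \eqref{ic}. The second gives $\int_{t/2}^t\cD\,ds\le C$. Together with \eqref{V} and \eqref{en}, this proves \eqref{log} and \eqref{adm}.

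\medskip

\noindent$\bullet$ \emph{Uniqueness.} By Lemma \ref{lem.small}, two admissible solutions satisfy the assumptions of Lemma \ref{lem.diff}, as constant sequences with $\tau_n=0$. So they coincide.

\medskip

\noindent$\bullet$ \emph{Stability.} The solutions with data $\mu_n$ and $\mu$ satisfy \eqref{key} with the same $T_0$ and $C_0$. It remains to combine Lemma \ref{lem.diff} with the last statement of Lemma \ref{lem.V}. \qed

\section{The self-similar vortex}\label{sec.ss}

Here $N=2$, $1<p<2$ and $\nu=0$. We look for a solution of the form
$$
U(x,t)=L^{-2}h(r)\,x^\perp,\qquad r=|x|/L .
$$
For such a field $\dv(U\otimes U)$ is a gradient. Put $\sigma=-rh'$ and $F=2h-\sigma$, so that $\curl U=L^{-2}F(r)$. In the polar frame $DU$ has zero diagonal, and its off-diagonal entries equal $-L^{-2}\sigma/2$. As long as $\sigma>0$, system \eqref{eq} reduces to
\begin{equation}\label{ode}
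(r^2\sigma^{p-1})'=b\,r^3F,\qquad b=2^{p/2}\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.ss}]
(i) \emph{Local solution.} We impose $h(0)=1$ and write $\sigma^{p-1}=r^2z$. Then \eqref{ode} becomes
$$
z(r)=b\int_0^1s^3(2h-\sigma)(rs)\,ds,\qquad h(r)=1-\int_0^r\sigma(s)\,\frac{ds}s .
$$
For small $r_0$, the right-hand side of the first equation is a contraction of a neighbourhood of the constant $b/2$ in $C([0,r_0])$. We continue the resulting solution for as long as $\sigma$ stays positive and finite.

(ii) \emph{Global behaviour.} A dot will denote $r\,d/dr$. Put
$$
a=4-2p,\qquad W=r^2\sigma,\qquad P=r^2\sigma^{p-1}=r^aW^{p-1},\qquad
\xi=\frac{\dot P}P=\frac{b\,r^4F}P .
$$
Then $\xi(0+)=4$, and
\begin{equation}\label{WF}
(p-1)\dot W=(\xi-a)W,\qquad\dot F=-r^{-2}\dot W .
\end{equation}
It follows that
$$
\dot\xi=\xi(4-\xi)-\lambda(\xi-a),\qquad\lambda=\frac b{p-1}\,r^{2p-2}W^{2-p}>0 .
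$$
Since $0<a<2$, we have $\dot\xi>0$ at $\xi=a$ and $\dot\xi<0$ at $\xi=5$. So $a<\xi<5$ throughout. Thus $P$ increases at most like a power, and the solution is global. Moreover $F>0$, and \eqref{WF} shows that $W$ is increasing and $F$ is decreasing.

(iii) \emph{The tail.} For $r\ge1$ we have $\lambda\ge c\,r^{2p-2}$, hence
$$
\dot\xi\le4-c\,r^{2p-2}(\xi-a).
$$
For large $A$ and large $r$, the function $a+Ar^{2-2p}$ is a supersolution of this inequality. Therefore $\xi-a=O(r^{2-2p})$. By \eqref{WF}, $W=W_\infty+O(r^{2-2p})$ for some $W_\infty\in(0,\infty)$. We conclude that
\begin{equation}\label{asy}
r^{2p}F=\frac{\xi\,W^{p-1}}b\to\frac ab\,W_\infty^{p-1},\qquad
2r^2h=r^2F+W=W_\infty+O(r^{2-2p}).
\end{equation}
The circulation is $\Gamma=2\pi\lim r^2h=\pi W_\infty$, so \eqref{tail} holds. Also $U(x,t)\to\Gamma x^\perp/(2\pi|x|^2)$ in $L^1_{loc}$ as $t\to0$.

(iv) \emph{Other circulations.} For $k>0$, the function $k^{2/(2-p)}h(kr)$ solves \eqref{ode} as well. Its circulation is $k^{2(p-1)/(2-p)}\Gamma$, which takes all positive values, and \eqref{tail} is preserved. The next lemma checks that $U_\Gamma$ belongs to the class of Subsection \ref{ss.sol}.
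\end{proof}

\begin{lemma}\label{lem.U}
Let $\tilde V$ be the reference field of $\Gamma\delta_0$ and let $\tilde v=U_\Gamma-\tilde V$. Then $\tilde v\in C((0,\infty);X)$, and for $t>0$ and $\varphi\in X$,
$$
\|\tilde v(t)\|_2+t^{1/p}\|\nabla\tilde v(t)\|_p+L\|\nabla\tilde v(t)\|_2\le C,\qquad
|\langle\tilde v(t),\varphi\rangle|\le Ct^{1/p}\|D\varphi\|_p .
$$
\end{lemma}

\begin{proof}
We have $\tilde v(x,t)=L^{-1}\tilde v(x/L,1)$, so it is enough to take $t=1$. By \eqref{asy}, $|\tilde v|\le C(1+|x|)^{1-2p}$ and $|\nabla\tilde v|\le C(1+|x|)^{-2}$. This gives the first bound. It also gives $\tilde v\in L^q$ for $q=2p/(3p-2)$, because $(2p-1)q>2$ amounts to $(p-1)^2>0$. Since $q'=2p/(2-p)$, the second bound follows from Sobolev's inequality.
\end{proof}

\section{Asymptotic behaviour}\label{sec.ab}

We turn to the thinning range, where $2\beta>1$, and take $\mu=\omega_0\in L^1\cap L^2$. Then $\nabla u_0\in L^2$, and $u_0\in L^q$ for $2<q<\infty$. Also $\|V(t)-u_0\|_2\le CL\|\nabla u_0\|_2$. In this section constants may depend on the solution.

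\subsection{Regular solutions}\label{ss.reg}

A solution on $(0,\infty)$ is a \emph{regular solution with initial vorticity $\omega_0$} if $\|u(t)-u_0\|_2\to0$ as $t\to0$, $\nabla u\in(L^2\cap L^p)(\re^2\times(0,1))$, and, for some $c>0$,
\begin{equation}\label{enst}
\|\nabla u(t)\|_2^2+c\int_s^t\|\nabla g\|_2^2\le\|\nabla u(s)\|_2^2,\qquad g=|Du|^{p/2}.
\end{equation}
This is required for $s=0$ and for a.e.\ $s>0$, and for all $t>s$. Estimate \eqref{enst} is well known for periodic flows \cite{MNRR}. Recall that $\|\nabla u\|_2^2=2\|Du\|_2^2=\|\curl u\|_2^2$.

We will use two planar Gagliardo--Nirenberg inequalities for $g$, with $q=4/p>2$:
$$
\|g\|_q^q\le C\|g\|_2^2\|\nabla g\|_2^{q-2},\qquad
\|g\|_{q+2}^{q+2}\le C\|g\|_q^q\|\nabla g\|_2^2 .
$$
In terms of $u$ they read
\begin{equation}\label{GN}
\|\nabla u\|_2^2\le C\|Du\|_p^p\,\|\nabla g\|_2^{4/p-2},\qquad
\|Du\|_{p+2}^{p+2}\le C\|\nabla u\|_2^2\,\|\nabla g\|_2^2 .
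\end{equation}

\begin{lemma}
Regular solutions exist for every $\nu\ge0$.
\end{lemma}

\begin{proof}
Let first $\nu>0$. Apply Proposition \ref{prop.ex} with $\tau=1$ and $v_\tau=u_0-V(1)$, and shift time by one unit. We get a solution with all the required properties except possibly \eqref{enst}. For any such solution, the differences $\delta u=u(\cdot+\ell e_k)-u$ satisfy
$$
\frac12\frac d{dt}\|\delta u\|_2^2+\nu\|D\delta u\|_2^2+\int\cM(Du+D\delta u,Du)
=-\int\delta u\otimes\delta u:Du .
$$
The right-hand side is at most $C\|Du\|_2\|\delta u\|_2\|D\delta u\|_2$. Gronwall's lemma gives $\nabla u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, so $\nabla u\in L^3(\re^2\times(0,T))$.

We integrate in time, divide by $\ell^2$, sum over $k$ and let $\ell\to0$. The right-hand side tends to $-\iint\nabla u:(\nabla u)^2$. This is zero, since the square of a traceless $2\times2$ matrix is a multiple of the identity. By \eqref{mon}, $\cM(A,B)\ge c\,(|A|^{p/2}-|B|^{p/2})^2$. Hence \eqref{enst} holds with $c=c(p)$.

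Now let $\nu\to0$. The bounds \eqref{en} and \eqref{enst} are uniform for $\nu\le1$, and $\nu Du_\nu\to0$ in $L^2$. The limit argument of Proposition \ref{prop.ex} gives a solution $u$ for $\nu=0$ with the same initial value, and $Du_\nu\to Du$ in $L^p(\re^2\times(0,T))$ along a subsequence. By \eqref{enst} and \eqref{GN}, $Du_\nu$ is bounded in $L^{p+2}$, so the convergence also holds in $L^2$. Along a further subsequence $\|\nabla u_\nu(s)\|_2\to\|\nabla u(s)\|_2$ for a.e.\ $s$, and \eqref{enst} follows by lower semicontinuity.
\end{proof}

\subsection{Bounds for large times}

\begin{lemma}\label{lem.large}
Every regular solution satisfies, for all large $t$ and all $\varphi\in X$,
\begin{equation}\label{large}
e(t)+\int_{t/2}^t\|Du\|_p^p\,ds+L\|\nabla u(t)\|_2\le C,\qquad
|\langle v(t),\varphi\rangle|\le C[\varphi]_t .
\end{equation}
Moreover, $\|u\otimes u\|_{p'}=o(t^{-1/p'})$ as $t\to\infty$.
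\end{lemma}

\begin{proof}
Put $I(t)=\int_{t/2}^t\|Du\|_p^p\,ds$ and $Y(t)=L^2\|\nabla u(t)\|_2^2$.

(i) \emph{Smoothing.} Let $t\ge2$, and choose $s\in(t/2,3t/4)$ for which \eqref{enst} holds. Raise the first inequality in \eqref{GN} to the power $p/2$ and integrate over $(s,t)$. By \eqref{enst} and H\"older's inequality,
$$
t\,\|\nabla u(t)\|_2^p\le C\,I(t)^{p/2}\,\|\nabla u(s)\|_2^{2-p}.
$$
By \eqref{beta}, this says that $Y(t)\le C\,I(t)\,Y(s)^{2/p-1}$. Since $Y$ is locally bounded and $2/p-1<1$, we get
\begin{equation}\label{Y}
\sup_{[1,T]}Y\le C\Big(1+\sup_{[2,T]}I\Big)^{p/(2p-2)}.
\end{equation}

(ii) \emph{Inertia is negligible.} Since $t^{-2\beta}$ is integrable at infinity, \eqref{en} gives $e(t)+I(t)\le C\log t$ for $t\ge2$. By \eqref{Y}, $Y$ grows at most like a power of $\log t$. Therefore, for some $k$,
$$
\|u\otimes u\|_{p'}\le C\|V\|_{2p'}^2+Ce^{1/p'}\|\nabla v\|_2^{2/p}\le C\,t^{-1/(p(p-1))}(\log t)^k .
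$$
This is $o(t^{-1/p'})$ because $(p-1)^2<1$.

(iii) \emph{Removal of the logarithms.} Take $\gamma=\gamma_0$ and fix $\tau$ so large that \eqref{H1} holds on $(\tau,\infty)$ with $K=1$. On $(0,\tau)$ the field $u-u_0$ is bounded in $H^1$, so $u\otimes u$ is bounded in $L^{p'}$. Letting $s\to0$ in \eqref{weak}, we get $|\langle v(\tau),\varphi\rangle|\le C[\varphi]_\tau$. So \eqref{H2} holds for a larger $K$.

Proposition \ref{prop.key} now applies for every $T>\tau$. It bounds $e$ and $I$ and gives the dual estimate. Then \eqref{Y} bounds $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ab}}

Write $U=U_\Gamma=\tilde V+\tilde v$ as in Lemma \ref{lem.U}, with $\partial_t\tilde V=\curl\tilde G$. Put
$$
Z=V-\tilde V,\qquad w=v-\tilde v,\qquad E=\|w\|_2^2,
$$
so that $u-U=w+Z$. The measures $L^2\omega_0(L\,\cdot)$ converge tightly to $\Gamma\delta_0$ as $t\to\infty$. By scaling and Lemma \ref{lem.V}, for $2<q<\infty$,
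\begin{equation}\label{Z}
L^{1-2/q}\|Z\|_q+L\|\nabla Z\|_2+t^{1/p}\|\nabla Z\|_p+t^{1/p'}\|G-\tilde G\|_{p'}\to0 .
\end{equation}

\noindent(i) \emph{Convergence in energy.} Since $\dv(U\otimes U)$ is a gradient, testing with $w$ gives
\begin{equation}\label{rel}
\frac12E'+\int\cM(Du,DU)=R,
\end{equation}
where
$$
R=\int(S_0(Du)-S_0(DU)):DZ+\int(u\otimes u-\nu Du):Dw-\int(G-\tilde G)\curl w .
$$
By Lemmas \ref{lem.U} and \ref{lem.large}, $E$ is bounded for large $t$, and so are the integrals over $(t/2,t)$ of $\|Du\|_p^p$, $\|DU\|_p^p$ and $\|Dw\|_p^p$. Also $\|Du\|_2+\|Dw\|_2\le Ct^{-\beta}$. Using \eqref{Z}, the last statement of Lemma \ref{lem.large} and $2\beta>1$, we obtain
\begin{equation}\label{R}
\int_{t/2}^t|R|\,ds\to0\qquad\mbox{as }t\to\infty .
\end{equation}

Fix an integer $k\ge1$ and consider the interval $(2^{-k}T,T)$ as $T\to\infty$. In what follows $C$ is independent of $k$. By \eqref{rel} and \eqref{R}, the space-time integral of $\cM(Du,DU)$ over this interval is at most $C+o(1)$. That of $|Du|^p+|DU|^p$ is at most $Ck$. By \eqref{mon2} and \eqref{Z},
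$$
\int_{2^{-k}T}^T\|Dw\|_p^p\,dt\le Ck^{1-p/2}+o(1).
$$
So the interval contains a time $s$ with $w(s)\in X$ and $s\|Dw(s)\|_p^p\le Ck^{-p/2}+o(1)$. We also have $s^{1/2}\|Dw(s)\|_2\le Cs^{1/2-\beta}\to0$. The dual estimates for $v$ and $\tilde v$ give
$$
E(s)\le C[w(s)]_s\le Ck^{-1/2}+o(1).
$$
By \eqref{rel} and \eqref{R} again, $E(T)\le E(s)+o(1)$. Since $k$ is arbitrary, $E(T)\to0$. Going back to \eqref{rel} and \eqref{mon2}, we also find that
\begin{equation}\label{Lp}
\int_{T/2}^T\|Du-DU\|_p^p\,dt\to0 .
\end{equation}

\noindent(ii) \emph{Convergence of the vorticity.} Put $u_T(x,t)=T^\beta u(T^\beta x,Tt)$. This scaling fixes $U$ and preserves \eqref{enst}. By \eqref{Lp}, $Du_T\to DU$ in $L^p(\re^2\times(1/2,1))$. By \eqref{large}, \eqref{enst} and \eqref{GN}, $Du_T$ is bounded in $L^{p+2}$ on the same set. Hence the convergence holds in $L^2$. For $0<\ve<1/2$, inequality \eqref{enst} gives
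$$
\limsup_{T\to\infty}\|\nabla u_T(1)\|_2^2\le\lim_{T\to\infty}\frac1\ve\int_{1-\ve}^1\|\nabla u_T\|_2^2\,dt
=\frac1\ve\int_{1-\ve}^1\|\nabla U\|_2^2\,dt .
$$
Letting $\ve\to0$, we get $\limsup\|\nabla u_T(1)\|_2\le\|\nabla U(1)\|_2$.

On the other hand, $u_T(1)\to U(1)$ in $L^2_{loc}$ by (i) and \eqref{Z}. So $\nabla u_T(1)\to\nabla U(1)$ weakly in $L^2$, and therefore strongly. This proves \eqref{lim1}. It also shows that $L\|\nabla w\|_2\to0$. Then \eqref{lim2} follows from \eqref{Z} and the inequality $\|w\|_q\le C\|w\|_2^{2/q}\|\nabla w\|_2^{1-2/q}$. \qed

\section{Final comments}

\noindent$\bullet$ The proof of uniqueness uses \eqref{adm} only for the single exponent $\gamma$ fixed in \eqref{gamma}, which depends on $N$ and $p$. A small power growth of the dissipated energy as $t\to0$ may therefore be allowed.

\medskip

\noindent$\bullet$ Our argument does not reach the endpoint $p=5/2$ in three dimensions. There $\kappa=p$ in \eqref{diff}, and the Gronwall factor diverges at $t=0$. We also used $\nu>0$ in that step, so the degenerate case $\nu=0$, $p>2$ is not covered by Theorem \ref{thm.wp}.

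\medskip

\noindent$\bullet$ We have treated the two regimes in which $t^{1-2\beta}$ is small. For pure power laws, the opposite regimes are small times with $p<2$ and large times with $p>2$. Inertia dominates in both, and we leave them open.

\noindent{\bf 2020 Mathematics Subject Classification.} 35Q35, 76A05, 76D17, 35R06, 35A02, 35B40.

\noindent{\bf Keywords:} Power-law fluids, Smagorinsky model, measure vorticity, vortex filaments, self-similar solutions, asymptotic behaviour.

\end{document}
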